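\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Preprojective algebras of species: two short proofs]{Nakayama Automorphisms and Almost Koszul Complexes of Preprojective Algebras: Two Short Proofs}
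\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\"oderberg has stated a formula for the Nakayama automorphism of the preprojective algebra of a Dynkin species, extending that of Brenner, Butler and King. Both arguments fix a sign by computing with paths, one Dynkin type at a time. We obtain the sign for all types and in every characteristic from the fact that two extensions of odd degree anticommute. The proof also shows that the formula for species needs a Galois twist, without which it fails in type $B_2$. We determine exactly when this twist occurs.

We also reprove S\"oderberg's description of the almost Koszul complexes attached to a tensor product of homogeneous $d$-representation finite Koszul algebras. Read one degree at a time, it reduces to the K\"unneth formula for vector spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
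Dlab and Ringel \cite{DR75} showed that a connected species $S$ is representation finite precisely when its diagram is Dynkin, and that $S$ can then be written using two division algebras $F\subset G$. Its preprojective algebra $\Pi(S)$ \cite{DR80} is a Frobenius algebra, so it has a Nakayama automorphism $\gamma$, unique up to inner automorphisms. For quivers, Brenner, Butler and King \cite{BBK} found $\gamma$ through calculations in each of the types $A$, $D$, $E$. Grant \cite{Gr1} described $\gamma$ by means of the Nakayama functor and asked for a derivation of their formula that avoids these calculations. In \cite{Gr2} he related its signs to the fractional Calabi--Yau property. S\"oderberg \cite[Theorem 5.3]{So} treats species by combining Grant's description, the calculations of \cite{BBK}, and further calculations in types $B$, $C$, $F$, $G$.

The paper \cite{So} has two main theorems, and we give a short proof for each. The first takes the following form, where $x_\alpha$ denotes an element $x$ of $F$ or $G$ placed on the arrow $\alpha$ of the double quiver.

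\begin{thm*}(Theorem~\ref{thm:nak})
Let $S$ be a Dynkin species over $F\subset G$. Then $\Pi(S)$ has a Nakayama automorphism satisfying
\[
\gamma(xe_i)=\theta(x)e_{\sigma(i)},\qquad
\gamma(x_\alpha)=\begin{cases}\theta(x)_{\sigma(\alpha)},&\text{if }\alpha\in Q_1,\\ \sgn(\sigma(\alpha))\,\theta(x)_{\sigma(\alpha)},&\text{if }\alpha\notin Q_1.\end{cases}
\]
Here $\sigma$ is the Nakayama permutation and $\theta$ is the automorphism of $G$ in Definition~\ref{def:theta}.
\end{thm*}

For $\theta=\id$ this is the formula of \cite{So}. The twist $\theta$ does not appear there, and \emph{without it the statement is false}: see Example~\ref{ex:B2}. We therefore prove the printed formula whenever $\theta=\id$, which includes types $A$, $D$, $E$, $G$, and we correct it in the remaining cases.

The idea is that $\gamma$ multiplies the preprojective relation $c$ by $-1$. Since the diagram is a tree, this and the action on the centres of the division algebras determine $\gamma$. To find the sign, we use that the third syzygy of a module is its twist by $\gamma$. This gives a natural class in $\Ext^3$, and moving this class past itself costs a sign $(-1)^{3\cdot3}$. We use no Auslander--Reiten theory and no result of \cite{BBK} or \cite{So}.

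The tools have earlier sources. The complex in Section~\ref{sec:preproj} and its symmetry are due to Crawley-Boevey \cite{CB} for quivers. The description of the third syzygy goes back to unpublished work of Ringel and Schofield. Both are developed for species by Hubery \cite{Hu}. Hilbert series identities like \eqref{eq:hilbert} occur in \cite{BBK,Hu}, and the anticommutation is the mechanism behind graded commutativity of cup products \cite{SA}. What we add is its use to compute $\gamma(c)$, and the twist $\theta$.

The second theorem concerns the higher preprojective algebras of Iyama and Oppermann \cite{IO}. Grant and Iyama \cite{GI} proved that these are almost Koszul for $d$-representation finite Koszul algebras. Building on Pasquali's mapping cones \cite{Pa}, S\"oderberg \cite[Theorem 10.9]{So} described the almost Koszul complexes for a tensor product through the Segre product $\boxtimes$.

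\begin{thm*}(Theorem~\ref{thm:segre})
Let $\K$ be perfect. For $i\in\{1,2\}$ let $\Lambda_i$ be an $l$-homogeneous $d_i$-representation finite Koszul algebra, and let $\varphi^i$ be a chain map of $\star$-degree one whose cone is the almost Koszul complex of a simple $\Pi(\Lambda_i)$-module $S^i$. Then the cone of $\Tot(\varphi^1\boxtimes\varphi^2)$ is the almost Koszul complex of $S^1\otimes_\K S^2$ over $\Pi(\Lambda_1\otimes_\K\Lambda_2)$.
\end{thm*}

The proof in \cite{So} follows the induced maps through each homological degree. If one fixes the $\star$-degree instead, each $\varphi^i$ is a quasi-isomorphism except in the two extreme degrees, where its source or target vanishes. The acyclicity assumed in \cite{So} is not needed.

Section~\ref{sec:prelim} fixes notation and defines $\sigma$ and $\theta$. Section~\ref{sec:preproj} constructs the class in $\Ext^3$, and Section~\ref{sec:nak} proves the first theorem. Section~\ref{sec:segre}, which can be read on its own, proves the second. Section~\ref{sec:ex} contains the counterexample.

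\section{Preliminaries}\label{sec:prelim}
In this section we describe the species under consideration. Modules are finite dimensional left modules unless we say otherwise, and $(-)^*=\Hom_\K(-,\K)$.

Let $F\subset G$ be finite dimensional division algebras, and let $Q$ be an orientation of a Dynkin diagram $\Delta$. Type $A_1$ is trivial, so we exclude it. A \emph{Dynkin species over $F\subset G$} assigns $D_i\in\{F,G\}$ to each vertex. To each arrow it assigns the bimodule $M_\alpha=F$ if both ends carry $F$, and $M_\alpha=G$ otherwise. If $\Delta$ is simply laced, then $F=G$. If not, then $r=[G:F]$ is $2$ or $3$, and exactly one edge, the \emph{special edge}, joins $F$ to $G$. Put $D=\prod_i D_i$ and $M=\bigoplus_\alpha M_\alpha$, and let $e_i$ be the identity of $D_i$.

We take $\K=Z(F)\cap Z(G)$ as the ground field. Nothing is lost by this. Composing a Frobenius form with a non-zero linear map to a subfield gives a Frobenius form with the same Nakayama automorphism.

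\begin{lemma}\label{lem:centre}
The centraliser $E$ of $F$ in $G$ is a field of degree $r=[G:F]$ over $\K$, and one of the following holds.
\begin{enumerate}
\item $Z(G)=\K$, $Z(F)=E$, and $F$ is the centraliser of $E$.
\item $Z(F)=\K$, $Z(G)=E$, and $G=F\otimes_\K E$.
\end{enumerate}
Moreover, $G\otimes_\K F^{\mathrm{op}}$ is a matrix algebra over $E$ with simple module $G$.
\end{lemma}

\begin{proof}
Since $r$ is $1$ or a prime, the division algebra $F\cdot Z(G)$ equals $F$ or $G$. Accordingly $Z(G)=\K$ or $Z(F)=\K$. In both cases the double centraliser theorem gives $[E:\K]=r$, so $E$ is commutative, and it then gives (1) or (2). The algebra $G\otimes_\K F^{\mathrm{op}}$ is simple, and $G$ is a simple module over it with endomorphism ring $E$.
\end{proof}

\begin{lemma}\label{lem:tree}
Every $D$-bimodule automorphism of $M$ has the form $m\mapsto zmz^{-1}$ with $z\in Z(D)^\times$.
\end{lemma}

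\begin{proof}
On the special edge an automorphism is multiplication by an element of $E$, which is the centre at one end. On any other edge it is multiplication by an element of the common centre of the two ends. Choose $z$ first at the ends of the special edge, or at any one vertex if there is none. Then extend it along the tree $\Delta$, one vertex at a time.
\end{proof}

Suppose that $E/\K$ is separable. The \emph{unfolding} $\widetilde\Delta$ has as vertices the pairs $(i,\iota)$, where $\iota\colon Z(D_i)\to\overline\K$ is a $\K$-embedding. Two pairs are adjacent if their vertices are adjacent in $\Delta$ and their embeddings agree on the intersection of the two centres. Thus $\widetilde\Delta=\Delta$ in the simply laced case. The other cases are as follows, where $1$ is a leaf on the special edge and $D_3=A_3$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Delta$ & $B_m,C_m$ with centre $\K$ at $1$ & $B_m,C_m$ with centre $E$ at $1$ & $F_4$ & $G_2$\\\hline
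$\widetilde\Delta$ & $A_{2m-1}$ & $D_{m+1}$ & $E_6$ & $D_4$
\end{tabular}
\end{center}

\begin{defn}\label{def:theta}
Let $\mathcal L$ be the list of diagrams $A_m$ ($m\ge2$), $D_m$ ($m$ odd) and $E_6$. Each has exactly one non-trivial automorphism.
\begin{enumerate}
\item Let $\sigma$ be the non-trivial automorphism of $\Delta$ if $\Delta\in\mathcal L$, and the identity otherwise.
\item Call $S$ \emph{twisted} if $F\ne G$, $E/\K$ is separable and $\widetilde\Delta\in\mathcal L$. In that case $[E:\K]=2$, and we let $\theta$ be a $\K$-automorphism of $G$ which preserves $F$ and is non-trivial on $E$. If $S$ is not twisted, put $\theta=\id$.
\end{enumerate}
\end{defn}

Such a $\theta$ exists. In case (1) of Lemma~\ref{lem:centre}, extend the conjugation of $E$ to $G$ by the Skolem--Noether theorem. In case (2), tensor it with $\id_F$. The permutation $\sigma$ is the one tabulated in \cite[Theorem 3.1]{So}.

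\section{Preprojective Algebras}\label{sec:preproj}
In this section we define $\Pi(S)$ and compute the third syzygy of a module. Here and in Section~\ref{sec:nak}, unadorned tensor products are over $D$.

Choose non-zero $\theta$-invariant $\K$-linear traces on $F$ and on $G$, equal if $F=G$. In the twisted case take the reduced trace followed by the field trace to $\K$. Together they give a non-degenerate trace $\tr\colon D\to\K$.

The double quiver $\overline Q$ has a reverse arrow $\alpha^*$ for each $\alpha\in Q_1$. Put $\alpha^{**}=\alpha$ and $\sgn(\alpha)=1=-\sgn(\alpha^*)$. Let $M_{\alpha^*}$ be a second copy of the algebra $M_\alpha$, with the two ends acting from the opposite sides. For $\alpha\in\overline Q_1$ write $x_\alpha$ for the element $x$ of $M_\alpha$, and $\tr_\alpha$ for the chosen trace on $M_\alpha$. On $V=\bigoplus_{\alpha\in\overline Q_1}M_\alpha$ define a non-degenerate skew-symmetric form by
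\[
\omega(x_{\alpha^*},x'_\alpha)=\sgn(\alpha)\tr_\alpha(xx'),
\]
with all other pairs of summands orthogonal. The rule $\tr(d\langle v,w\rangle)=\omega(dv,w)$ for $d\in D$ lifts it to a perfect bimodule pairing $\langle-,-\rangle\colon V\otimes V\to D$. The Casimir element $c=\sum a\otimes b\in V\otimes V$ is characterised by either of the identities
\begin{equation}\label{eq:casimir}
\sum\langle v,a\rangle b=v=\sum a\langle b,v\rangle\qquad(v\in V).
\end{equation}
It commutes with $D$, and $e_ic\ne0$ for all $i$.

\begin{defn}\cite{DR80}
The \emph{preprojective algebra} of $S$ is $\Pi=\Pi(S)=T/(c)$, where $T=T_D(V)$. It is graded by path length.
\end{defn}

By \cite{DR80}, $\Pi$ is the direct sum of the indecomposable preprojective $T_D(M)$-modules. We only use the consequence that $\dim_\K\Pi<\infty$.

\begin{rem}
In the notation of \cite{DR80,So} we have $c=\sum_\alpha\sgn(\alpha)c_\alpha$, where the traces identify the left and right duals of $M_\alpha$. By Lemma~\ref{lem:tree}, any other identification replaces the part $\sum\xi\otimes m$ of $c$ having $m\in M$ by $\sum\xi\otimes zmz^{-1}$, for some $z\in Z(D)^\times$. Rescaling the starred bimodules by $\xi\mapsto\xi z$ gives an isomorphism between the resulting algebras. So our choice is no restriction.
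\end{rem}

Every $\Pi$-module $Y$ has the standard exact sequence \cite[Chapter 10]{Sch}
\begin{equation}\label{eq:standard}
\Pi\otimes Y\xrightarrow{\ \partial_2\ }\Pi\otimes V\otimes Y\xrightarrow{\ \partial_1\ }\Pi\otimes Y\longrightarrow Y\longrightarrow0,
\end{equation}
where
\[
\partial_2(x\otimes y)=\sum(xa\otimes b\otimes y+x\otimes a\otimes by),\qquad
\partial_1(x\otimes v\otimes y)=xv\otimes y-x\otimes vy.
\]
Indeed, apply $\Pi\otimes_T-$ to the resolution $0\to T\otimes V\otimes Y\to T\otimes Y\to Y\to0$. The kernel of $\partial_1$ is then $\Tor_1^T(\Pi,Y)=(c)\otimes_TY$, which is generated by the elements $c\otimes y$.

Let $X$ be another $\Pi$-module. For $x\in X$ and $\xi\in X^*$ define $(x,\xi)\in D$ by $\tr(d(x,\xi))=\xi(dx)$. We obtain isomorphisms
\begin{equation}\label{eq:homs}
\begin{aligned}
X^*\otimes Y&\to\Hom_D(X,Y),&\xi\otimes y&\mapsto\big(x\mapsto(x,\xi)y\big),\\
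X^*\otimes V\otimes Y&\to\Hom_D(V\otimes X,Y),&\xi\otimes w\otimes y&\mapsto\big(v\otimes x\mapsto\langle v,(x,\xi)w\rangle y\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:kernel}
Under \eqref{eq:homs}, the kernel of $X^*\otimes_\Pi\partial_2$ is $\Hom_\Pi(X,Y)$.
\end{lemma}

\begin{proof}
Let $\phi\in\Hom_D(X,Y)$ correspond to $\xi\otimes y$. By \eqref{eq:casimir}, the element $\sum\xi\otimes a\otimes by$ sends $v\otimes x$ to $v\phi(x)$. For $d\in D$, skew-symmetry gives
\[
\sum\tr\big(d\langle v,(x,\xi a)b\rangle\big)=-\sum\omega\big((x,\xi a)b,dv\big)=-\sum\xi\big(a\langle b,dv\rangle x\big)=-\xi(dvx).
\]
So $\sum\xi a\otimes b\otimes y$ sends $v\otimes x$ to $-\phi(vx)$. Hence $X^*\otimes_\Pi\partial_2$ takes $\phi$ to the map $v\otimes x\mapsto v\phi(x)-\phi(vx)$.
\end{proof}

The next statement is known \cite{IO,Gr1,Hu}, but it now takes only a few lines.

\begin{prop}\label{prop:selfinj}
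The algebra $\Pi$ is self-injective. Its right socle is its top degree part $\Pi_n$, where $n\ge1$.
\end{prop}

\begin{proof}
The complex $X^*\otimes Y\to X^*\otimes V\otimes Y\to X^*\otimes Y$ obtained from \eqref{eq:standard} has homology $\Hom_\Pi(X,Y)$, $\Ext^1_\Pi(Y,X)^*$ and $\Hom_\Pi(Y,X)^*$. By \eqref{eq:homs}, its terms are dual to those of the complex with $X$ and $Y$ exchanged. Comparing Euler characteristics gives $\dim\Ext^1_\Pi(X,Y)=\dim\Ext^1_\Pi(Y,X)$. For $Y=\Pi$ this shows that $\Pi$ is injective.

So $e_i\Pi$ has a simple socle, which is its top degree part, say of degree $n_i$. A non-zero element of $e_iVe_j$ gives a map $e_j\Pi\to e_i\Pi$ of degree one. It is not injective, since it would then split. So it kills the socle of $e_j\Pi$, while its image contains the socle of $e_i\Pi$. Thus $n_i\le n_j$ for adjacent vertices, and all $n_i$ agree.
\end{proof}

As $\Pi$ is basic and self-injective, $\Pi_n=uD$ is a free right $D$-module on one generator $u$. Define $\lambda\in\Pi^*$ by $\lambda(ud)=\tr(d)$ and $\lambda(\Pi_k)=0$ for $k\neq n$. Its kernel contains no non-zero right ideal, so $\lambda$ is a Frobenius form. From now on $\gamma$ is the Nakayama automorphism defined by
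\[
\lambda(xy)=\lambda(y\gamma(x))\qquad(x,y\in\Pi).
\]
It is graded, and $\lambda\gamma=\lambda$. Since $\lambda(dud')=\tr(d'\gamma(d))=\lambda(u\gamma(d)d')$, we have
\begin{equation}\label{eq:u}
du=u\gamma(d)\qquad(d\in D).
\end{equation}
Let $NY$ be the module $Y$ with the twisted action $x\cdot y=\gamma(x)y$.

\begin{prop}\label{prop:zeta}
There is an exact sequence, natural in $Y$,
\begin{equation}\label{eq:zeta}
0\to NY\longrightarrow\Pi\otimes Y\xrightarrow{\ \partial_2\ }\Pi\otimes V\otimes Y\xrightarrow{\ \partial_1\ }\Pi\otimes Y\longrightarrow Y\to0.
\end{equation}
If $Y$ is semisimple, the first map is $y\mapsto u\otimes y$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:kernel} with $X=\Pi^*$ gives $\ker\partial_2=\Hom_\Pi(\Pi^*,Y)$. The left module $\Pi^*$ is free on $\lambda$, and $\lambda x=\gamma(x)\lambda$. So evaluation at $\lambda$ identifies $\ker\partial_2$ with $NY$. If $Y$ is semisimple, then $\partial_2(u\otimes y)=0$, and $u\otimes y$ evaluates to $(\lambda,u)y=y$.
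\end{proof}

We write $\zeta_Y\in\Ext^3_\Pi(Y,NY)$ for the class of \eqref{eq:zeta}.

\section{The Nakayama Automorphism}\label{sec:nak}
This section is devoted to the first main theorem.

\begin{thm}\label{thm:nak}
Let $S$ be a Dynkin species over $F\subset G$. The assignment
\[
\kappa(xe_i)=\theta(x)e_{\sigma(i)},\qquad
\kappa(x_\alpha)=\begin{cases}\theta(x)_{\sigma(\alpha)},&\text{if }\alpha\in Q_1,\\ \sgn(\sigma(\alpha))\,\theta(x)_{\sigma(\alpha)},&\text{if }\alpha\notin Q_1\end{cases}
\]
defines a Nakayama automorphism of $\Pi(S)$.
\end{thm}

The assignment defines a graded automorphism of $T$ which preserves $\tr$. For $\alpha\in Q_1$,
\[
\omega\big(\kappa(x_{\alpha^*}),\kappa(x'_\alpha)\big)=\sgn(\sigma(\alpha)^*)\sgn(\sigma(\alpha))\tr_\alpha(xx')=-\omega(x_{\alpha^*},x'_\alpha).
\]
So $\kappa(c)=-c$ by \eqref{eq:casimir}, and $\kappa$ descends to $\Pi$. In the other direction, $\gamma$ lifts to a graded automorphism of $T$, which we also call $\gamma$. We compare the two first on $c$ and then on $Z(D)$.

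\begin{prop}\label{prop:sign}
If $\gamma$ preserves $\tr$, then $\gamma(c)=-c$.
\end{prop}

\begin{proof}
The degree two part of $(c)$ is $Dc$, and $\gamma(c)$ commutes with $D$. So $\gamma(c)=fc$ with $f\in Z(D)$. Also $\gamma(u)=u$, because $\gamma$ preserves $\lambda$ and $\tr$. Let $Y$ be the semisimple module $D$. We compute $N\zeta_Y$ in two ways.

First, the maps
\[
x\otimes y\mapsto\gamma(x)\otimes fy,\qquad x\otimes v\otimes y\mapsto\gamma(x)\otimes\gamma(v)\otimes y,\qquad x\otimes y\mapsto\gamma(x)\otimes y
\]
form a chain map from the sequence \eqref{eq:zeta} for $NY$ to $N$ applied to the sequence for $Y$. It is the identity at the right end. It sends $u\otimes y$ to $u\otimes fy$, so at the left end it is multiplication by $f$. Therefore
\begin{equation}\label{eq:first}
N\zeta_Y=f_*\zeta_{NY}.
\end{equation}

Second, recall the $3\times3$ sign rule \cite[Section VIII.3]{ML}. In a commutative $3\times3$ diagram with short exact rows and columns, the two $2$-fold extensions along the boundary are negatives of each other. Let $\varepsilon$ be a short exact sequence $0\to A'\to A\to A''\to0$ of exact functors, and let $\eta\in\Ext^1_\Pi(X,X')$. Applying $\varepsilon$ to $\eta$ produces such a diagram, so
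\[
\varepsilon_{X'}\circ A''\eta=-A'\eta\circ\varepsilon_X .
\]
The terms of \eqref{eq:zeta} are exact functors, and so is the kernel of any epimorphism between exact functors. Hence $\zeta$ is a splice of three sequences $\varepsilon$ of this kind. The class $\zeta_Y$ is a splice of three classes $\eta$. Nine applications of the rule give
\[
\zeta_{NY}\circ\zeta_Y=-N\zeta_Y\circ\zeta_Y\qquad\text{in }\Ext^6_\Pi(Y,N^2Y).
\]
The middle terms of $\zeta_Y$ are projective, so $-\circ\zeta_Y$ is the dimension shifting isomorphism $\Ext^3_\Pi(NY,-)\cong\Ext^6_\Pi(Y,-)$. Thus $N\zeta_Y=-\zeta_{NY}$.

Together with \eqref{eq:first} this gives $(1+f)_*\zeta_{NY}=0$. In other words, the endomorphism $1+f$ of $N^2Y$ extends along $y\mapsto u\otimes y$ to a map $\Pi\otimes NY\to N^2Y$. Since $u$ lies in the radical and $N^2Y$ is semisimple, every such map kills $u\otimes y$. Hence $f=-1$.
\end{proof}

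\begin{prop}\label{prop:centre}
The automorphisms $\gamma$ and $\kappa$ agree on $Z(D)$.
\end{prop}

\begin{proof}
Suppose first that $E/\K$ is inseparable. Then $\Delta$ is a path with $F$ at one end and $G$ at the other, so $\gamma$ fixes every vertex. As $E$ has no non-trivial $\K$-automorphism, $\gamma$ and $\kappa$ are both the identity on $Z(D)$.

Now let $E/\K$ be separable. Then $\overline D=\overline\K\otimes_\K D$ is a product of matrix algebras, indexed by the vertices of $\widetilde\Delta$. For a $D$-bimodule $X$, let $[X]$ be the matrix of multiplicities of the simple $\overline D$-bimodules in $\overline\K\otimes_\K X$. Then $[X\otimes X']=[X][X']$. The matrix $A=[V]$ is the adjacency matrix of $\widetilde\Delta$; on the special edge this is the last assertion of Lemma~\ref{lem:centre}. By \eqref{eq:u}, $B=[\Pi_n]$ is the matrix of the permutation that $\gamma$ induces on the factors of $\overline D$. The sequence \eqref{eq:zeta} for $Y=D$ yields
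\begin{equation}\label{eq:hilbert}
\Big(\sum_k[\Pi_k]s^k\Big)(1-sA+s^2)=1+s^{n+2}B.
\end{equation}

Let $h$ be the Coxeter number of $\widetilde\Delta$ and put $q=e^{\pi\mathrm{i}/h}$. The eigenvalues of $A$ are $q^j+q^{-j}$, where $j$ runs through the exponents of $\widetilde\Delta$, and $j=1$ has a positive eigenvector \cite[Section 1.4]{GHJ}. Setting $s=q^j$ in \eqref{eq:hilbert} shows that $B$ acts on the corresponding eigenspace as $-q^{-j(n+2)}$. A permutation matrix can only rescale a positive vector by $1$, so $q^{n+2}=-1$. Thus $B$ acts as $(-1)^{j+1}$.

It follows that $B$ commutes with $A$, so it is an automorphism of $\widetilde\Delta$. It is non-trivial exactly when some exponent is even, that is, when $\widetilde\Delta\in\mathcal L$. By Definition~\ref{def:theta}, the same is true of the automorphism of $\widetilde\Delta$ induced by $\kappa$. So $\gamma$ and $\kappa$ permute the factors of $\overline D$ in the same way, and hence agree on $Z(D)$.
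\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nak}]
We show that $\delta=\kappa^{-1}\gamma$ is inner. By Proposition~\ref{prop:centre} and the Skolem--Noether theorem, $\delta$ is inner on $D$. In particular $\gamma$ preserves $\tr$, and Proposition~\ref{prop:sign} gives $\delta(c)=c$.

Conjugation by a unit of $D$ fixes $c$. We may therefore assume that $\delta$ is the identity on $D$ and, by Lemma~\ref{lem:tree}, also on $M$. For $\alpha\in Q_1$, the component $\sum a\otimes b$ of $c$ in $M_\alpha\otimes M_{\alpha^*}$ then equals $\sum a\otimes\delta(b)$. By \eqref{eq:casimir}, every $v\in M_{\alpha^*}$ satisfies $v=\sum\langle v,a\rangle\delta(b)=\delta(v)$. So $\delta=\id$.
\end{proof}

\section{Almost Koszul Complexes for Tensor Products}\label{sec:segre}
In this section we prove the second main theorem. Now $\K$ is any perfect field, and unadorned tensor products are over $\K$.

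An algebra $\Lambda$ of global dimension at most $d$ is \emph{$d$-representation finite} if it has a $d$-cluster tilting module. It is \emph{$l$-homogeneous} if $\tau_d^{-(l-1)}$ takes each indecomposable projective to an indecomposable injective. Put $L=\Ext^d_\Lambda(\Lambda^*,\Lambda)$ and $\Pi(\Lambda)=T_\Lambda(L)$. The tensor degree is called the \emph{$\star$-degree}, and $X_{\star k}$ denotes the part of $X$ in $\star$-degree $k$. We use three published facts.
\begin{enumerate}
\item $\Pi(\Lambda)$ is self-injective, and $\Pi(\Lambda)_{\star k}=\tau_d^{-k}\Lambda$ \cite{IO}.
\item If $\Lambda_i$ is $l$-homogeneous and $d_i$-representation finite for $i\in\{1,2\}$, then $\Lambda_1\otimes\Lambda_2$ is $l$-homogeneous and $(d_1+d_2)$-representation finite \cite[Corollary 1.5]{HI}.
\item If $\Lambda$ is Koszul, then $L$ is graded and generated in degree $-d$ \cite[Proposition 4.16]{GI}.
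\end{enumerate}
In the situation of (3), an element $x\in L^{\otimes_\Lambda k}$ of degree $j$ has \emph{total degree} $|x|=j+(d+1)k$. The radical of $\Pi(\Lambda)$ is the part of positive total degree. All modules below are graded by both degrees.

\begin{defn}\label{def:ak}
Let $p$ be the highest total degree of $\Pi(\Lambda)$, and let $S$ be a semisimple module in degree $(0,0)$. An \emph{almost Koszul complex} of $S$ is a complex $P_{d+1}\to\dots\to P_0$ of projectives such that:
\begin{enumerate}
\item $P_a$ is generated in total degree $a$;
\item $H_0=S$, and $H_a=0$ for $0<a\le d$;
\item $H_{d+1}$ is the part of $P_{d+1}$ of total degree $p+d+1$.
\end{enumerate}
A \emph{chain map of $\star$-degree one} is a map $\varphi\colon Q\to R$ between complexes of projectives in homological degrees $0,\dots,d$, with $Q$ generated in $\star$-degree $1$ and $R$ in $\star$-degree $0$. We have shifted $Q$ here so that $\varphi$ preserves degrees. We write $C(\varphi)$ for the cone.
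\end{defn}

The \emph{Segre product} is $X\boxtimes Y=\bigoplus_kX_{\star k}\otimes Y_{\star k}$. An element $x\otimes y$ of its $k$-th summand is given $\star$-degree $k$ and total degree $|x|+|y|-k$.

\begin{thm}\label{thm:segre}
For $i\in\{1,2\}$ let $\Lambda_i$ be an $l$-homogeneous $d_i$-representation finite Koszul algebra. Let $\varphi^i\colon Q^i\to R^i$ be a chain map of $\star$-degree one such that $C(\varphi^i)$ is the almost Koszul complex of a simple $\Pi(\Lambda_i)$-module $S^i$. Then the cone of
\[
\varphi=\Tot(\varphi^1\boxtimes\varphi^2)\colon\Tot(Q^1\boxtimes Q^2)\to\Tot(R^1\boxtimes R^2)
\]
is the almost Koszul complex of the $\Pi(\Lambda_1\otimes\Lambda_2)$-module $S^1\otimes S^2$.
\end{thm}

Write $d=d_1+d_2$, $\Pi^i=\Pi(\Lambda_i)$ and $\Pi=\Pi(\Lambda_1\otimes\Lambda_2)$. Let $\Pi^i_{p_i}$ and $\Pi_p$ be the parts of highest total degree. Part (2) of the next lemma is well known; see \cite{Th} for the representation infinite case and \cite[Proposition 10.4]{So}.

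\begin{lemma}\label{lem:segre}
\begin{enumerate}
\item Each of $\Pi^1$, $\Pi^2$, $\Pi$ lives in $\star$-degrees $0,\dots,l-1$, and its part of highest total degree lies in $\star$-degree $l-1$.
\item $\Pi=\Pi^1\boxtimes\Pi^2$ as bigraded algebras.
\item $\Pi_p=\Pi^1_{p_1}\otimes\Pi^2_{p_2}$ and $p=p_1+p_2-l+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By homogeneity, each indecomposable summand of the regular module ends in $\star$-degree $l-1$. Its part in that degree is a non-zero submodule, so it contains the simple socle. The part of highest total degree lies in the socle.

(2) The K\"unneth formula gives $L=L_1\otimes L_2$ as graded bimodules. Take tensor powers, and note that $(d+1)k=(d_1+1)k+(d_2+1)k-k$.

(3) By (1), it suffices to maximise the total degree in $\Pi^1_{\star(l-1)}\otimes\Pi^2_{\star(l-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segre}]
Since $\Pi^1e\boxtimes\Pi^2e'=\Pi(e\otimes e')$ for idempotents $e\in\Lambda_1$ and $e'\in\Lambda_2$, the terms of $C(\varphi)$ are projective. The summand $R^1_a\boxtimes R^2_b$ is generated in total degree $a+b$. The summand $Q^1_a\boxtimes Q^2_b$ is generated in total degree $(a+1)+(b+1)-1$. These are their homological degrees in $C(\varphi)$.

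By Lemma~\ref{lem:segre}(1), $R^i$ lives in $\star$-degrees $0,\dots,l-1$ and $Q^i$ in $\star$-degrees $1,\dots,l$. The homology of $C(\varphi^i)$ consists of $S^i$, in $\star$-degree $0$, and the top part $W^i$ of $Q^i_{d_i}$, in $\star$-degree $l$. In $\star$-degree $k$, the map $\varphi$ is the ordinary tensor product $\varphi^1_{\star k}\otimes\varphi^2_{\star k}$ of chain maps of vector spaces. The K\"unneth formula now settles each $k$.
\begin{itemize}
\item If $k=0$, then $Q^i_{\star0}=0$, so $R^i_{\star0}$ has homology $S^i$ in degree $0$. Thus $C(\varphi)_{\star0}$ has homology $S^1\otimes S^2$ in degree $0$.
\item If $0<k<l$, then both $\varphi^i_{\star k}$ are quasi-isomorphisms. So is their tensor product, and $C(\varphi)_{\star k}$ is exact.
\item If $k=l$, then $R^i_{\star l}=0$, so $Q^i_{\star l}$ has homology $W^i$ in degree $d_i$. Thus $C(\varphi)_{\star l}$ has homology $W^1\otimes W^2$ in degree $d+1$.
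\end{itemize}
By Lemma~\ref{lem:segre}(3), $W^1\otimes W^2$ is the part of $C(\varphi)_{d+1}=Q^1_{d_1}\boxtimes Q^2_{d_2}$ of total degree $p+d+1$.
\end{proof}

The theorem takes the maps $\varphi^i$ as given. They are constructed for acyclic algebras in \cite[Theorem 10.7]{So}, and \cite[Conjecture 10.8]{So} predicts that they always exist. We add a direct argument for this. A similar degree bound for bimodule resolutions of homogeneous algebras is proved in \cite{AS}.

\begin{prop}\label{prop:exist}
Let $\Lambda$ be a $d$-representation finite Koszul algebra, and let $P$ be the minimal graded projective resolution of a simple $\Pi(\Lambda)$-module $S$ in degree $(0,0)$. Then $P_{d+1}\to\dots\to P_0$ is the cone of a chain map of $\star$-degree one.
\end{prop}

\begin{proof}
In this proof write $\Pi=\Pi(\Lambda)$. The $\Lambda$-modules $\Pi$ and $L^*=\tau_d\Lambda^*$ lie in the additive closure of the $d$-cluster tilting module \cite{Iy}. So $\Tor_a^\Lambda(L,\Pi)=\Ext^a_\Lambda(\Pi,L^*)^*=0$ for $0<a<d$. If $U$ is a projective resolution of the right $\Lambda$-module $L$, it follows that
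\[
U_d\otimes_\Lambda\Pi\to\dots\to U_0\otimes_\Lambda\Pi\to\Pi\to\Lambda\to0
\]
is exact. Hence $H_a(\Lambda\otimes_\Pi P)=\Tor^\Pi_a(\Lambda,S)$ lives in $\star$-degrees $0$ and $1$ for $a\le d+1$. Each $(\Lambda\otimes_\Pi P)_{\star k}$ is a minimal complex of projective $\Lambda$-modules, so its lowest non-zero term carries homology. Therefore $P_0,\dots,P_{d+1}$ are generated in $\star$-degrees $0$ and $1$.

The part $P_{\star0}$ is the minimal projective resolution of $S$ over $\Lambda$, so it has length at most $d$. It generates a subcomplex $R$, which is a direct summand in each homological degree. The quotient of $P_{d+1}\to\dots\to P_0$ by $R$ has the form $Q[1]$ with $Q$ generated in $\star$-degree $1$, and the connecting map $Q\to R$ is the required chain map.
\end{proof}

By \cite[Theorem 4.21]{GI}, the complex in Proposition~\ref{prop:exist} is the almost Koszul complex of $S$. In particular, in the setting of Theorem~\ref{thm:segre}, $\Pi(\Lambda_1\otimes\Lambda_2)$ is $(p_1+p_2-l+1,\,d_1+d_2+1)$-almost Koszul.

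\section{Examples}\label{sec:ex}
We finish by checking, independently of Theorem~\ref{thm:nak}, that the twist $\theta$ is necessary.

\begin{ex}\label{ex:B2}
Let $S$ be the species $\C\xrightarrow{\C}\R$ of type $B_2$ over $\alpha\colon1\to2$. Its four indecomposable representations have real dimensions $1,2,3,4$, so $\dim_\R\Pi=10$. The components $\Pi_0,\Pi_1,\Pi_2$ have dimensions $3,4,3$, so $\Pi_3=0$.

The $\C$-bimodule $\C\otimes_\R\C$ is the direct sum of $\C$ and its twist by complex conjugation. The relation $e_1c$ commutes with $\C$, so it spans the first summand. Hence every element $w$ of the right ideal
\[
e_1\Pi_2e_1=(\C\otimes_\R\C)/\C e_1c
\]
satisfies $zw=w\bar z$ for $z\in D_1=\C$. If $\lambda$ is any Frobenius form, with Nakayama automorphism $\gamma$, then $\lambda(w\gamma(z))=\lambda(zw)=\lambda(w\bar z)$ for all such $w$. Thus $\gamma$ induces complex conjugation on the factor $\C$ of $\Pi/\operatorname{rad}\Pi$.

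The formula of \cite[Theorem 5.3]{So} instead says that $\gamma$ fixes both elements of an $\R$-basis $y^1_\alpha,y^2_\alpha$ of $M_\alpha$. Write $y^2_\alpha=y^1_\alpha z$ with $z\in\C\setminus\R$. Then $\gamma$ would fix $z$ modulo the radical, a contradiction. So that formula fails for every choice of basis. The proof in \cite{So} assumes that $\gamma$ multiplies all basis elements of $M_\alpha$ by one common scalar, and this is the step that breaks down.

Here $\widetilde\Delta=A_3$, and Theorem~\ref{thm:nak} gives $\gamma(z)=\bar z$, $\gamma(z_\alpha)=\bar z_\alpha$ and $\gamma(z_{\alpha^*})=-\bar z_{\alpha^*}$.
\end{ex}

\begin{ex}
The species $\C\to\R\to\R$, used in the examples of \cite{So}, has $\widetilde\Delta=D_4$ and is not twisted. Its Nakayama automorphism fixes $D$ and $M$ and changes the sign of the starred arrows, as stated there. The species $\C\to\R\to\R\to\R$ has $\widetilde\Delta=D_5$, so complex conjugation appears again.
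\end{ex}

\end{document}
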